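\documentclass[12pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of the Approximation Ratio of the Greedy Algorithm for the Metric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brecklinghaus and Hougardy that the greedy algorithm
has approximation ratio $\Theta(\log n)$ on graphic, euclidean, and rectilinear instances of the
Traveling Salesman Problem. No recursive construction is needed. We write down a long matching on
one row of a two-row grid and complete it to a tour with edges of length one. A divisibility
argument shows that the greedy algorithm can return every such completion.
\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; greedy algorithm; greedy matching; approximation ratio}

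\section{Introduction}

An instance of the \emph{metric} Traveling Salesman Problem (TSP) is a complete graph on $n\ge 3$
cities with nonnegative edge lengths $c$ that obey the triangle inequality. One asks for a shortest
\emph{tour}, i.e., a shortest cycle through all cities. We write $\OPT$ for its length. The instance is
\emph{euclidean} or \emph{rectilinear} if $c$ is the $L^2$- or the $L^1$-distance between points of the
plane. It is \emph{graphic} if $c$ is the shortest path distance in a connected unweighted graph on
the cities.

Given a set of chosen edges, call a further edge \emph{feasible} if some tour contains it together with
all chosen edges. Beginning with no edges, the \emph{greedy algorithm} keeps choosing a shortest
feasible edge until it has a tour. As in~\cite{BH}, ties may be broken in any way, and every possible
output is a \emph{greedy tour}. The \emph{approximation ratio} on a class of instances is the supremum
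of $c(T)/\OPT$ over all outputs $T$ on its instances with $n$ cities.

Frieze~\cite{Fri} placed this ratio for the metric TSP between $\Omega(\log n/\log\log n)$ and $O(\log n)$.
Brecklinghaus and Hougardy~\cite{BH} showed that the upper bound is the truth, already for graphic,
euclidean, and rectilinear instances. They use a grid with two rows, as Hougardy and Wilde~\cite{HW} had
done for the nearest neighbor rule. Their bad tour is assembled recursively from three smaller paths,
one of them mirrored. The induction keeps track of the ends, the total length, and the edge lengths of
these paths, and it has to exclude short edges to the cities outside each subgrid. We know of no other
proof of the lower bound.

In Section~\ref{Sec:Greedy} we keep the grid and replace the induction by two independent observations.
First, \emph{every} perfect matching of the top row can be completed to a tour by edges of length one.
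So only the long edges have to be designed, and we never need to know in which order the tour visits the
cities. Second, there is a long matching in which every edge has some length $3^i$ and joins two
multiples of $3^i$. This property alone makes the completed tour a greedy tour. We also include the
few lines needed for the upper bound, so that the proof uses no outside result.

The tools behind both observations are old. Merging two cycles by exchanging two edges is the usual
patching step, see e.g.\ Karp~\cite{Kar}. Our matching is a greedy matching of points on a line, and we
claim no novelty for it. Bad examples for greedy matching built on powers of three go back to Reingold
and Tarjan~\cite{RT}, and Frieze, McDiarmid, and Reed~\cite{FMR} found logarithmic growth for random
points of an interval. What we add is the passage from such a matching to a greedy tour.

The rest of the paper is not needed for the main theorem. Section~\ref{Sec:Constant} recovers the
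explicit constant that appears in the proof in~\cite{BH}. Section~\ref{Sec:CW} checks that the new tours
also give the result of~\cite{BH} on the Clarke-Wright savings heuristic.

\section{The Approximation Ratio of the Greedy Algorithm}\label{Sec:Greedy}

The \emph{ladder} with $m$ columns has the cities $t_x=(x,1)$ and $b_x=(x,0)$ for $x=1,\ldots,m$.
The cities $t_x$ form the \emph{top row}, and the edge $t_xb_x$ is \emph{rung}~$x$. We measure distances
in an arbitrary $L^p$-norm, $1\le p\le\infty$. This covers the graphic case too, since the $L^1$-distance
is the shortest path distance in the grid graph. For every $p$, all edges have length at least one
and $c(t_xt_y)=|x-y|$.

\begin{lemma}\label{lem:complete}
Let $m$ be even and let $M$ be any perfect matching of the top row. Then the ladder has a tour that
contains $M$ and rung $m$, and whose edges outside $M$ all have length one.
\end{lemma}

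\begin{proof}
Add to $M$ the U-shaped paths $t_x\,b_x\,b_{x+1}\,t_{x+1}$ for all odd $x$. Every city now has degree
two, so we have disjoint cycles that cover all cities. For $x=2,4,\ldots,m-2$ in turn do the following:
if rungs $x$ and $x+1$ lie on different cycles, replace them by $t_xt_{x+1}$ and $b_xb_{x+1}$. This
merges the two cycles into one (see Figure~\ref{fig:patch}).

Columns $x$ and $x+1$ lie on a common cycle from the start if $x$ is odd, and after step $x$ if $x$ is
even. As no cycle is ever split, we end with a single cycle. Neither $M$ nor rung $m$ has been touched.
\qed
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.72]
\begin{scope}
\foreach \x in {1,3,5,7} \draw (\x,1) -- ++(0,-1) -- ++(1,0) -- ++(0,1);
\foreach \x in {1,4,7} \draw[blue,ultra thick] (\x,1) -- ++(1,0);
\draw[blue,ultra thick] (3,1) .. controls (4,1.9) and (5,1.9) .. (6,1);
\foreach \x in {1,...,8} {
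  \fill (\x,0) circle(1mm); \fill (\x,1) circle(1mm);
  \draw (\x,-0.1) node[anchor=north] {\scriptsize $\x$};}
\end{scope}
\begin{scope}[xshift=9cm]
\draw (1,1) -- (1,0) -- (4,0) -- (4,1);
\draw (5,1) -- (5,0) -- (8,0) -- (8,1);
\draw (2,1) -- (3,1);
\draw (6,1) -- (7,1);
\foreach \x in {1,4,7} \draw[blue,ultra thick] (\x,1) -- ++(1,0);
\draw[blue,ultra thick] (3,1) .. controls (4,1.9) and (5,1.9) .. (6,1);
\foreach \x in {1,...,8} {
  \fill (\x,0) circle(1mm); \fill (\x,1) circle(1mm);
  \draw (\x,-0.1) node[anchor=north] {\scriptsize $\x$};}
\end{scope}
\end{tikzpicture}
\caption{The matching of Lemma~\ref{lem:greedy} for $k=2$ (bold edges). With the U-shaped paths it forms
three cycles (left). Two exchanges turn them into a tour (right).}
\label{fig:patch}
\end{figure}

\begin{lemma}\label{lem:greedy}
For $k\ge1$ the ladder with $m=3^k-1$ columns has a greedy tour that contains rung $m$ and has length at
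least $k\cdot 3^{k-1}$.
\end{lemma}

\begin{proof}
Each of the numbers $1,\ldots,m$ can be written in exactly one way as
$$(3j+1)\,3^i \quad\text{or}\quad (3j+2)\,3^i \qquad\text{with } 0\le i<k \text{ and } 0\le j<3^{k-1-i}.$$
Let $M$ match the two top cities that belong to the same pair $(i,j)$. For each $i$ this gives
$3^{k-1-i}$ edges of length $3^i$, so $c(M)=k\cdot3^{k-1}$. Complete $M$ to a tour $T$ by
Lemma~\ref{lem:complete}.

We claim that the greedy algorithm may choose the edges of $T$ in order of nondecreasing length. The
next edge $e$ in this order is always feasible, because $T$ is a tour. If $c(e)=1$, no edge is shorter.
Otherwise $c(e)=3^i>1$, and all edges of $T$ not yet chosen are edges of $M$ of length at least $3^i$.
Hence every city of current degree less than two is a top city $t_x$ with $x$ divisible by $3^i$.
A feasible edge joins two such cities, so it is no shorter than $e$.
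\qed
\end{proof}

\begin{theorem}[\cite{BH,Fri}]\label{thm:main}
The greedy algorithm has approximation ratio $\Theta(\log n)$ on each of the classes of metric, graphic,
euclidean, and rectilinear instances with $n$ cities.
\end{theorem}

\begin{proof}
\emph{Lower bound.} The ladder of Lemma~\ref{lem:greedy} has $n=2(3^k-1)$ cities, and its boundary is a
tour of length $n$. The greedy tour $T$ of that lemma therefore satisfies
$$\frac{c(T)}{\OPT}~\ge~\frac{k\cdot3^{k-1}}{2\cdot3^k}~=~\frac k6~\ge~\frac16\log_3\frac n2 .$$

Any other $n\ge4$ is reached by padding. Take the largest $k$ such that $m=3^k-1$ satisfies $2m\le n$, and
prolong the two rows to the right to $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$ cities. Replace rung $m$
of $T$ by the path through the new cities that goes out along the top row and returns along the bottom
row. The argument of Lemma~\ref{lem:greedy} applies unchanged to every edge of this tour, except for one
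diagonal edge of length at most $2$ when $n$ is odd. The ends of the diagonal lie in columns $\ge m$,
while the ends of all longer tour edges are top cities at multiples of $3$ that are $\le m-2$. So the
diagonal is also a shortest feasible edge when its turn comes. Since $\OPT\le n+1<2\cdot3^{k+1}$, the
ratio is at least $k/18\ge\frac1{18}\log_3(n/6)$.

\emph{Upper bound.} We use a standard argument in the manner of~\cite{RSL}. On any metric instance and for
$2\le j\le n$, let $e_j$ be the edge that the greedy algorithm adds when the chosen edges form $j$ paths,
single cities included. Select one end of each path. All edges between these $j$ cities are feasible and
thus no shorter than $e_j$. The $j$ cities cut an optimum tour into $j$ pieces, each of length at least
$c(e_j)$ by the triangle inequality. Hence $c(e_j)\le\OPT/j$. The edge that closes the tour, like every
edge, has length at most $\OPT/2$. So the ratio is at most
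$\frac12+\sum_{j=2}^n\frac1j\le\frac12+\ln n$.
\qed
\end{proof}

As $p$ was arbitrary, we have also obtained the extension to all $L^p$-norms noted in~\cite{BH}.

\subsection{The Constant in the Lower Bound}\label{Sec:Constant}

On its family of instances the proof in~\cite{BH} gives the ratio $\frac29\log_3(n+1)$, whereas
Lemma~\ref{lem:greedy} leads to the factor $\frac16$. The divisibility argument gives $\frac29$ as well if
one accepts a short induction. The path built below consists of the path of~\cite{BH} and its mirror
image, so only the analysis is new.

\begin{theorem}\label{thm:constant}
For $k\ge1$ the ladder with $n=2\cdot3^k$ cities has a greedy tour $T$ with
$c(T)/\OPT=(2k+7)/9\ge\frac29\log_3(n+1)$.
\end{theorem}

\begin{proof}
Renumber the columns so that the middle one is column $0$. We show that for $d=1,3,\ldots,3^{k-1}$ the
greedy algorithm can reach a graph whose components are, for each column $x$ divisible by $3d$, the
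single city $t_x$ and a path from $t_{x-d}$ to $t_{x+d}$. For $d=1$ it chooses the paths
$t_{x-1}\,b_{x-1}\,b_x\,b_{x+1}\,t_{x+1}$, of total length $2n/3$.

Once the graph for some $d<3^{k-1}$ is reached, only top cities at multiples of $d$ have degree less than
two, so no feasible edge is shorter than $d$. For each column $x$ divisible by $9d$ the algorithm may
therefore add the four edges of length $d$ shown as dashes in
$$t_{x-3d}-t_{x-4d}\ \cdots\ t_{x-2d}-t_{x-d}\ \cdots\ t_{x+d}-t_{x+2d}\ \cdots\ t_{x+4d}-t_{x+3d},$$
where the dots stand for existing paths. This yields the graph for $3d$ at a cost of
$4d\cdot3^k/(9d)=2n/9$. After $k-1$ such rounds, two edges at $t_0$ of total length $n/3$ close the tour.
Thus $c(T)=n+2(k-1)n/9$, while $\OPT=n$.
\qed
\end{proof}

\section{The Approximation Ratio of the Savings Heuristic}\label{Sec:CW}

The heuristic of Clarke and Wright~\cite{CW} fixes a city $h$ and scans the edges $uv$ between the other
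cities by nonincreasing \emph{savings} $c(uh)+c(vh)-c(uv)$. It accepts an edge whenever the accepted edges
still form disjoint paths, and finally joins the ends of the one remaining path to $h$. We take the worst
case over ties and over the choice of $h$. The reduction in the following proof is that of~\cite{BH}.

\begin{theorem}[\cite{BH,OM}]
The savings heuristic has approximation ratio $\Theta(\log n)$ for the metric TSP.
\end{theorem}

\begin{proof}
Ong and Moore~\cite{OM} showed that the ratio on metric instances is $O(\log n)$. For the lower bound take
the instance with $n$ cities and the greedy tour $T$ from the proof of Theorem~\ref{thm:main}, and add a city
$h$ at distance $n$ from all others. The new instance is metric, and its optimum is at most three times
the old one. The savings of $uv$ are $2n-c(uv)$, so the edges are scanned by nondecreasing length. If ties
are broken in favor of $T$, the heuristic accepts all edges of $T$ but the last, and it replaces that one
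by two edges at $h$. Its tour has length at least $c(T)$, which gives the ratio $\Omega(\log n)$.
\qed
\end{proof}

\end{document}
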